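\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf Treewidth of Johnson Graphs and Transposition Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harvey and Wood found the treewidth of the line graph of the complete graph, which is the Johnson graph $J(n,2)$. We determine the treewidth, pathwidth and bandwidth of $J(n,k)$ up to a lower order term whenever $k$ and $n-k$ are large. We do the same for the Cayley graph of the symmetric group generated by all transpositions, and for the multislices that lie between these two cases. The proof also solves the vertex-isoperimetric problem in these graphs asymptotically, at every fixed density. For permutations, an asymptotically optimal set consists of those with few excedances.
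\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{treewidth} $\tw(G)$ measures how large the pieces must be if a graph $G$ is to be assembled along a tree. It is a basic tool in graph minor theory and in algorithm design; see \cite{Bod} for a survey.

\begin{definition}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that:
\begin{itemize}
\item the nodes whose bags contain any given vertex form a non-empty subtree, and
\item the two ends of each edge lie together in some bag.
\end{itemize}
Its \emph{width} is $\max_x|B_x|-1$, and $\tw(G)$ is the least possible width.
\end{definition}

Requiring the tree to be a path gives the \emph{pathwidth} $\pw(G)$. The \emph{bandwidth} $\bw(G)$ is the least $b$ for which the vertices can be ordered so that adjacent vertices are at most $b$ places apart. Taking every $b+1$ consecutive vertices as a bag shows that $\tw(G)\leq\pw(G)\leq\bw(G)$.

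The \emph{Johnson graph} $J(n,k)$ has the $k$-subsets of $[n]=\{1,\dots,n\}$ as vertices, two being adjacent if they share $k-1$ elements. Thus $J(n,2)$ is the line graph of $K_n$, whose treewidth was computed by Harvey and Wood \cite{HW}. Fabila-Monroy et al.\ \cite{FGHT} showed that $\tw(J(n,k))=\Theta(n^k)$ for fixed $k$. Wang, Cao, Lv and Lu \cite{WCLL} recently noted that the value is unknown for $k\geq3$, and placed $\tw(J(2k+1,k))$ between constant multiples of $\frac1k\binom{2k+1}{k}$ and $\binom{2k+1}{k}$. The order of magnitude can be deduced from an isoperimetric inequality of Christofides, Ellis and Keevash \cite{CEK}. We find the leading constant.

\begin{theorem}
\label{thm:johnson}
If $\min\{k,n-k\}\to\infty$, then the treewidth, pathwidth and bandwidth of $J(n,k)$ are each
$$(1+o(1))\sqrt{\frac{2n}{\pi k(n-k)}}\binom nk .$$
\end{theorem}

The \emph{transposition graph} $\Gamma_n$ has the permutations of $[n]$ as vertices, two being adjacent if they differ by a transposition.

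\begin{theorem}
\label{thm:perm}
The treewidth, pathwidth and bandwidth of $\Gamma_n$ are each
$$(1+o(1))\sqrt{\frac{6}{\pi n}}\;n!\,.$$
\end{theorem}

Both families are examples of the following. Let $\kappa=(\kappa_1,\dots,\kappa_r)$ be non-negative integers with sum $n\geq1$. The vertices of the \emph{multislice} $G_\kappa$ are the words $x\in[r]^n$ in which each letter $a$ occurs $\kappa_a$ times. Two distinct words are adjacent if they differ by swapping two entries. Let $N$ be the number of vertices, and define $\sigma\geq0$ by
$$\sigma^2:=\frac{n}{12}\Big(1-\sum_{a=1}^r\Big(\frac{\kappa_a}{n}\Big)^3\Big).$$

\begin{theorem}
\label{thm:multi}
As $\sigma\to\infty$, the treewidth, pathwidth and bandwidth of $G_\kappa$ are each
$$(1+o(1))\frac{N}{\sigma\sqrt{2\pi}}.$$
\end{theorem}

Theorem~\ref{thm:johnson} is the case $\kappa=(n-k,k)$, where $\sigma^2=k(n-k)/4n$. Theorem~\ref{thm:perm} is the case $\kappa=(1,\dots,1)$, where $\sigma^2=(n^2-1)/12n$.

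The same proof gives a sharp isoperimetric inequality. For a vertex set $A$, let $\partial A$ be the set of vertices outside $A$ with a neighbour in $A$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I:=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$.

\begin{theorem}
\label{thm:iso}
As $\sigma\to\infty$, every set $A$ of $\alpha N$ vertices of $G_\kappa$ satisfies
$$|\partial A|\geq(I(\alpha)-o(1))\frac N\sigma .$$
Conversely, for each $\alpha\in[0,1]$, some set $A$ of $(\alpha+o(1))N$ vertices has $|\partial A|\leq(I(\alpha)+o(1))N/\sigma$.
\end{theorem}

Harper studied this problem for hypercubes \cite{Harper66} and Hamming graphs \cite{Harper99}. For $J(n,k)$, Bollob\'as and Leader \cite{BL} conjectured, roughly speaking, that the extremal sets are half-spaces, obtained by bounding the size of the intersection with a fixed subset of $[n]$. The inequality of \cite{CEK} confirms this up to a constant factor for fixed $\alpha\in(0,1)$. Theorem~\ref{thm:iso} replaces that factor by $1+o(1)$. For permutations, the concentration results of Maurey \cite{Maurey} and of Bobkov, Houdr\'e and Tetali \cite{BHT} identify $\sqrt n$ as the relevant scale, but we know of no earlier sharp constant. Here half-spaces are not optimal. Our extremal sets consist instead of the permutations $x$ with fewer than a given number of \emph{excedances}, that is, indices $i$ with $x_i>i$. All our results are asymptotic. They do not give exact values, or the leading constant for $J(n,k)$ with $k$ fixed.

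We follow the plan of Harvey and Wood \cite{HW}. They take the bramble of connected subgraphs that cover more than half of the vertices, show that a minimum hitting set leaves three components of which the third is negligible, and match the resulting bound by a linear ordering. We use the same bramble, and again the point is that a third part does not help. In place of their exchange argument we use an induction based on the equation $II''=-1$. This device comes from Bobkov's proof of the Gaussian isoperimetric inequality \cite{Bobkov} and its martingale form \cite{BM}. Induction on the coordinates of $J(n,k)$ also appears in \cite{CEK}.

Section~\ref{sec:brambles} reduces the lower bound to partitions with three parts, and Section~\ref{sec:multi} collects facts about multislices. Section~\ref{sec:swaps} contains the inequality responsible for the constant $\frac1{12}$. The lower bounds are proved in Section~\ref{sec:lower}, and the upper bounds in Section~\ref{sec:upper}.

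Finally, we fix some notation. We write $y_+:=\max\{y,0\}$ and $\|X\|:=(\E X^2)^{1/2}$. Vertex sets carry the uniform probability measure $\mu$. A term $o(1)$ tends to $0$ as $\sigma\to\infty$, uniformly in all other data.

\section{Brambles and Splits}
\label{sec:brambles}

A \emph{bramble} in $G$ is a family of connected subgraphs, any two of which share a vertex or are joined by an edge. A \emph{hitting set} is a vertex set that meets every member. We need one direction of the duality theorem of Seymour and Thomas \cite{ST}.

\begin{theorem}[\cite{ST}]
\label{thm:dual}
Every bramble in a graph $G$ has a hitting set of size at most $\tw(G)+1$.
\end{theorem}

The \emph{canonical bramble} consists of the connected subgraphs with more than $|V(G)|/2$ vertices. It is the vertex version of the canonical line-bramble of \cite{HW}, and its hitting sets are the familiar balanced separators.

\begin{definition}
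A \emph{split} of $G$ is a partition $(S,Q_1,Q_2,Q_3)$ of $V(G)$, with empty parts allowed, such that no edge joins two different sets $Q_g$. Given a split, define
$$s:=\mu(S),\qquad u_g:=\one_{Q_g}+\tfrac12\one_S,\qquad h_g:=\E u_g,\qquad h:=\max\{h_1,h_2,h_3\}.$$
\end{definition}

Any two of $h_1,h_2,h_3$ sum to at most $1$, so at most one exceeds $\frac12$. Moreover,
\begin{equation}
\label{eq:edge}
|u_g(x)-u_g(y)|\leq\tfrac12\big(\one_S(x)+\one_S(y)\big)\qquad\text{if $x$ and $y$ are equal or adjacent.}
\end{equation}

\begin{lemma}
\label{lem:three}
Every graph $G$ has a split with $|S|\leq\tw(G)+1$ and $h\leq\frac12+\frac s2$.
\end{lemma}
\begin{proof}
Let $S$ be a minimum hitting set of the canonical bramble, so $|S|\leq\tw(G)+1$ by Theorem~\ref{thm:dual}. The components of $G-S$ partition $V(G)-S$ into sets of measure at most $\frac12$. While there are four or more sets, merge the two smallest; their union still has measure at most $\frac12$. The remaining sets are $Q_1,Q_2,Q_3$.
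\end{proof}

\section{Multislices}
\label{sec:multi}

From now on $G:=G_\kappa$ and $V:=V(G)$. Put
$$p_a:=\frac{\kappa_a}{n},\qquad \nu:=\frac{\sigma^2}{n}=\frac1{12}\Big(1-\sum_ap_a^3\Big),\qquad k:=n-\max_a\kappa_a .$$
Fix a most frequent letter, and call the other letters \emph{rare}. Each word has $k$ rare entries. Permuting positions gives a transitive group of automorphisms of $G$.

\begin{lemma}
\label{lem:sigma}
We have $k/12\leq\sigma^2\leq n/12$. As a function of a non-zero vector $\kappa\in[0,\infty)^r$, the quantity $\sigma^2$ is concave and homogeneous of degree one, and its partial derivatives are at most $\frac14$.
\end{lemma}
\begin{proof}
The first claim holds since $0\leq\sum_ap_a^3\leq\max_ap_a$. Each function $\kappa_a^3/n^2$ is jointly convex in $(\kappa_a,n)$, so $12\sigma^2=n-\sum_a\kappa_a^3/n^2$ is concave, and it is clearly homogeneous. Its derivative in $\kappa_a$ is $1-3p_a^2+2\sum_bp_b^3\leq3$.
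\end{proof}

\begin{lemma}
\label{lem:mid}
Order the letters arbitrarily. Cut $[0,1]$ into consecutive intervals of lengths $p_a$ in this order, and let $z_a$ be the midpoint of the interval for $a$. Let $a,b$ be independent letters with distribution $p$. Then $\E z_a=\frac12$, $\Var z_a=\nu$ and $\Prob(a\neq b)\leq12\nu$. If the real numbers $y_a$ are non-decreasing in the chosen order, then
$$\E|y_a-y_b|=4\,\E\big[y_a(z_a-\tfrac12)\big].$$
\end{lemma}
\begin{proof}
The variable $z_a$ is the conditional mean of a uniform point of $[0,1]$ given its interval. So its mean is $\frac12$ and its variance is $\frac1{12}-\sum_ap_a\cdot p_a^2/12=\nu$. Next, $1-\sum_ap_a^2\leq1-\sum_ap_a^3=12\nu$. Finally, the probability of the letters before $a$ minus that of the letters after $a$ is $2z_a-1$. Hence $\E|y_a-y_b|=2\E[y_a(2z_a-1)]$.
\end{proof}

The next bound is weak, but it starts our induction. It is the usual path argument for vertex-transitive graphs; see \cite{BS}.

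\begin{lemma}
\label{lem:crude}
Every split of $G$ satisfies $1-h\leq(24\sigma^2+1)s$.
\end{lemma}
\begin{proof}
Two words differ in at most $2k$ positions, and if they are distinct then some swap reduces this number. So $G$ has diameter at most $2k\leq24\sigma^2$. Choose independent uniform vertices $x,y$, and then a uniformly random shortest path from $x$ to $y$. By symmetry, each vertex of the path is uniform given the length. Thus the path meets $S$ with probability at most $(24\sigma^2+1)s$. If it avoids $S$, then $x$ and $y$ lie in the same $Q_g$, which has probability $\sum_g\mu(Q_g)^2\leq h$.
\end{proof}

Call a function on $V$ \emph{linear} if it has the form $x\mapsto\sum_iw(i,x_i)$ for a real $n\times r$ matrix $w$. Call $w$ \emph{centred} if $\sum_iw(i,a)=0$ for all $a$ and $\sum_ap_aw(i,a)=0$ for all $i$. Subtracting row and column means makes any matrix centred, and changes its linear function by a constant. Let $\|w\|^2:=\E w(i,a)^2$, where $i$ is uniform in $[n]$ and $a$ has distribution $p$.

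Suppose that $w$ is centred and $n\geq2$. For a uniform word $x$ and $j\neq i$, we have $\E[w(j,x_j)\mid x_i=a]=-w(j,a)/(n-1)$. Averaging over uniform distinct $i,j$ gives
\begin{equation}
\label{eq:var}
\E\big[w(i,x_i)w(j,x_j)\big]=\frac{\|w\|^2}{(n-1)^2},\qquad\text{and so}\qquad\Var\Big(\sum_iw(i,x_i)\Big)=\frac{n^2}{n-1}\|w\|^2 .
\end{equation}
The second formula is due to Hoeffding \cite{Hoeffding}.

\section{Functions with Small Swaps}
\label{sec:swaps}

Swapping the letter $a$ in position $i$ with the letter $b$ in position $j$ decreases the linear function of $w$ by
$$\Delta(i,j,a,b):=w(i,a)+w(j,b)-w(i,b)-w(j,a).$$
We show that a centred matrix with $|\Delta|\leq t$ has $\|w\|\leq t\sqrt\nu$. We need a version that allows exceptions to the bound on $\Delta$.

\begin{lemma}
\label{lem:scalar}
Let $Z,Z'$ be independent copies of a finitely supported random variable with mean zero. Let $t\geq0$, $X:=(|Z-Z'|-t)_+$ and $\beta:=\|X\|$. Then
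$$\E Z^2\leq\tfrac t2\E|Z|+3t\beta+\beta^2 .$$
\end{lemma}
\begin{proof}
By continuity, there is a real $m$ for which $Y_1:=(Z-m-\frac t2)_+$ and $Y_2:=(m-\frac t2-Z)_+$ have equal means. Then $Y:=Y_1+Y_2$ is the distance from $Z$ to the interval $[m-\frac t2,m+\frac t2]$. The variable $Z-Y_1+Y_2$ lies in this interval and has mean zero, so the interval contains $0$. Therefore $Y\leq|Z|\leq t+Y$.

Define $Y_2'$ from $Z'$ in the same way as $Y_2$. If $Y_1$ and $Y_2'$ are both positive, then $X=Y_1+Y_2'$. So $4Y_1Y_2'\leq X^2$ always holds, and taking expectations gives $\E Y\leq\beta$.

Since $\E Z'=0$, we have $Y\leq|Z|\leq t+\E[X\mid Z]$. Multiplying by $Y$ gives
$$\E Y^2\leq t\beta+\|Y\|\beta\leq t\beta+\tfrac12\E Y^2+\tfrac12\beta^2,$$
so $\E Y^2\leq2t\beta+\beta^2$. Finally,
$$\E Z^2=\E[Z(Z-m)]\leq\E\big[|Z|(\tfrac t2+Y)\big]\leq\tfrac t2\E|Z|+t\,\E Y+\E Y^2 ,$$
and the lemma follows.
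\end{proof}

\begin{lemma}
\label{lem:matrix}
Let $w$ be centred and $t\geq0$. Let $i,j,a,b$ be independent, with $i,j$ uniform in $[n]$ and $a,b$ distributed as $p$. Put $\beta:=\|(|\Delta(i,j,a,b)|-t)_+\|$. Then
$$\|w\|\leq t\sqrt\nu+6\beta\qquad\text{and}\qquad\big\|(|w(i,a)|-t)_+\big\|\leq\beta .$$
\end{lemma}
\begin{proof}
Since $w$ is centred, $w(i,a)=\E[\Delta\mid i,a]$. So the second inequality follows from Jensen's inequality.

Let $Z:=w(i,a)-w(i,b)$, so that $\E Z^2=2\|w\|^2$. For fixed $i$, order the letters by the value of $w(i,\cdot)$, and apply Lemma~\ref{lem:mid} and the Cauchy--Schwarz inequality. Averaging over $i$ then gives
$$\E|Z|\leq4\sqrt\nu\,\|w\| .$$
(This step is the classical bound on the mean difference \cite{Glasser}, with a correction for ties.)

For fixed $a,b$, the variable $Z$ has mean zero, and the difference of two independent copies is $\Delta$. Apply Lemma~\ref{lem:scalar}, and call its parameter $\beta_{ab}$. Then $\E\beta_{ab}^2=\beta^2$. Also $\beta_{aa}=0$, so $\E\beta_{ab}\leq\sqrt{12\nu}\,\beta$ by Lemma~\ref{lem:mid}. Writing $\tau:=t\sqrt\nu$ and averaging over $a,b$, we obtain
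$$2\|w\|^2\leq2\tau\|w\|+3\sqrt{12}\,\tau\beta+\beta^2 .$$
If $\|w\|>\tau+6\beta$, then $2\|w\|(\|w\|-\tau)>12\tau\beta+72\beta^2$, which is a contradiction.
\end{proof}

We now transfer Lemma~\ref{lem:matrix} to arbitrary functions on $V$, by revealing two entries of a random word.

\begin{definition}
Let $n\geq4$. Choose a uniform word $x$ and, independently, a uniform ordered pair $(i,j)$ of distinct positions. Put $(a,b):=(x_i,x_j)$, and call $\omega:=(i,j,a,b)$ the \emph{random restriction}. Let $V_\omega$ be the set of words with $a$ in position $i$ and $b$ in position $j$. For a function $u$ on $V$, let $u_\omega$ be its average over $V_\omega$. Let $\bar\omega:=(i,j,b,a)$.
\end{definition}

The pairs $(i,j)$ and $(a,b)$ are independent, and $\bar\omega$ has the same distribution as $\omega$. Given $(a,b)$, the distribution of $x$ is invariant under permuting positions, and so it is uniform. Hence
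\begin{equation}
\label{eq:mean}
\E[u_\omega\mid a,b]=\E u .
\end{equation}

\begin{lemma}
\label{lem:restrict}
Let $n\geq4$, $u\colon V\to\mathbb R$ and $t\geq0$. Put $\xi:=u_\omega-\E u$ and
$$\theta:=\big\|(|u_\omega-u_{\bar\omega}|-t)_+\big\|+\frac{\sqrt{\Var u}}{n}.$$
Then, with absolute implied constants,
$$\E\xi^2=O\Big(\frac{\Var u}{n}\Big),\qquad\|\xi\|\leq t\sigma\sqrt{\frac2n}+O(\theta),\qquad\big\|(|\xi|-2t)_+\big\|=O(\theta).$$
\end{lemma}
\begin{proof}
Write $u=\E u+f+e$, where $f$ is the orthogonal projection of $u-\E u$ onto the linear functions. Then $f(x)=\sum_iw(i,x_i)$ with $w$ centred, and $e$ is orthogonal to every function of a single entry. We have $\|e\|^2\leq\Var u$, and $\|w\|^2\leq(\Var u)/n$ by \eqref{eq:var}.

We first bound $\|e_\omega\|$. For $i<j$, let $e_{ij}:=\E[e\mid x_i,x_j]$. Regard the letters as $n$ distinguishable tokens placed uniformly at random, and regard $e_{ij}$ as a function on ordered pairs of distinct tokens. It sums to zero when either argument is fixed. Now consider another pair of positions $l<m$, and condition on the tokens $\gamma,\delta$ in positions $i,j$.
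\begin{itemize}
\item If $\{l,m\}$ shares one position with $\{i,j\}$, then the conditional mean of $e_{lm}$ is $-e_{lm}(\gamma,\delta)/(n-2)$ or $-e_{lm}(\delta,\gamma)/(n-2)$, according to which position is shared. There are $2(n-2)$ such pairs.
\item If $\{l,m\}$ is disjoint from $\{i,j\}$, then by inclusion--exclusion the conditional mean is $\big(e_{lm}(\gamma,\delta)+e_{lm}(\delta,\gamma)\big)/\big((n-2)(n-3)\big)$. There are $(n-2)(n-3)/2$ such pairs.
\end{itemize}
Thus $|\E[e_{ij}e_{lm}]|\leq\frac c2(\|e_{ij}\|^2+\|e_{lm}\|^2)$, where $c=\frac1{n-2}$ in the first case and $c=\frac2{(n-2)(n-3)}$ in the second. Putting $T:=\sum_{i<j}\|e_{ij}\|^2$, we get $\|\sum_{i<j}e_{ij}\|^2\leq(1+2+1)T$. So
$$T=\E\Big[e\sum_{i<j}e_{ij}\Big]\leq2\|e\|\sqrt T,\qquad\text{and hence}\qquad\|e_\omega\|^2=\frac{T}{\binom n2}\leq\frac{8\Var u}{n(n-1)} .$$

Next, since $w$ is centred,
$$f_\omega=w(i,a)+w(j,b)+\frac{w(i,a)+w(j,b)+w(i,b)+w(j,a)}{n-2}.$$
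The fraction has norm at most $4\|w\|/(n-2)$, and is symmetric in $a$ and $b$. Therefore
\begin{equation}
\label{eq:approx}
\xi=w(i,a)+w(j,b)+\rho_1\qquad\text{and}\qquad u_\omega-u_{\bar\omega}=\Delta(i,j,a,b)+\rho_2,
\end{equation}
where $\|\rho_1\|$ and $\|\rho_2\|$ are $O(\sqrt{\Var u}/n)$. By \eqref{eq:var}, it follows that
\begin{equation}
\label{eq:xi}
\|\xi\|\leq\sqrt2\,\|w\|+O(\sqrt{\Var u}/n),
\end{equation}
which gives the first claim.

By \eqref{eq:approx}, $\|(|\Delta|-t)_+\|=O(\theta)$ under the distribution of $\omega$. Now $\Delta$ vanishes if $i=j$ or $a=b$, and every other quadruple is at least as likely under $\omega$ as under the product distribution of Lemma~\ref{lem:matrix}. So that lemma applies with $\beta=O(\theta)$. Its first inequality and \eqref{eq:xi} give the second claim. Its second inequality gives the third claim, because
$$(|\xi|-2t)_+\leq(|w(i,a)|-t)_++(|w(j,b)|-t)_++|\rho_1| .\qedhere$$
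\end{proof}

\section{Hitting Sets in a Multislice}
\label{sec:lower}

We now prove the lower bounds in Theorems~\ref{thm:multi} and~\ref{thm:iso}. Fix $\eps\in(0,\frac1{10})$. In this section, implied constants depend only on $\eps$. Recall that $I(1-y)=I(y)$, $I(\frac12)=1/\sqrt{2\pi}$, $I'(\frac12)=0$ and $I''=-1/I$.

\begin{lemma}
\label{lem:psi}
There is a concave, twice continuously differentiable function $\psi\colon[0,1]\to[0,\frac12]$ such that:
\begin{itemize}
\item $\psi$ is constant on $[0,\frac12]$, and $\psi(1)=0$;
\item $-\psi\psi''\leq1$ on $[0,1]$;
\item $\psi\geq I-\eps$ on $[\frac12,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
For small $\delta>0$, take a continuous $\chi\colon[0,1]\to[0,1]$ that vanishes outside $(\frac12,1-\delta)$ and equals $1$ on $[\frac12+\delta,1-2\delta]$. Define
$$\psi(y):=\int_y^1\int_0^z\frac{\chi(v)}{I(v)}\,dv\,dz .$$
For $y\geq\frac12$, replacing $\chi$ by the indicator of $[\frac12,1]$ turns this integral into $I(y)$. So $0\leq\psi\leq I$ on $[\frac12,1]$, and $-\psi\psi''\leq\chi\leq1$. On $[\frac12,1]$, the difference $I-\psi$ is largest at $\frac12$, where it tends to $0$ with $\delta$ by dominated convergence.
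\end{proof}

Fix such a function, and let $L:=\max|\psi'|$. Since $\psi$ is concave and $\psi(0)\geq\frac14$,
\begin{equation}
\label{eq:psi}
\tfrac14(1-y)\leq\psi(y)\leq L(1-y).
\end{equation}
In any split at most one $h_g$ exceeds $\frac12$, so
\begin{equation}
\label{eq:sum}
\psi(h)=\sum_{g=1}^3\psi(h_g)-2\psi(0)\qquad\text{and}\qquad\psi''(h)=\sum_{g=1}^3\psi''(h_g).
\end{equation}
These identities are the reason that a third part does not help.

\begin{lemma}
\label{lem:main}
Let $\lambda:=(1+\eps)^6$. There is a constant $C$, depending only on $\eps$, such that every split of every multislice satisfies
$$\psi(h)\leq(\lambda\sigma+C)s .$$
\end{lemma}
\begin{proof}
Let $\sigma_0\geq1$ be large in terms of $\eps$, and put $C:=L(24\sigma_0^2+1)$. No implied constant below depends on $\sigma_0$ or $C$. Suppose there is a counterexample, and take one with $n$ minimum. Write
$$\Psi:=\psi(h)\qquad\text{and}\qquad K:=\lambda\sigma+C,$$
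so that $\Psi>Ks\geq0$. By Lemma~\ref{lem:crude} and \eqref{eq:psi}, $\sigma>\sigma_0$. Hence $n\geq12$, and $\sigma\leq K=O(\sigma^2)=O(n)$.

Take a random restriction $\omega$. The set $V_\omega$ induces a multislice with $n-2$ positions, and our split restricts to a split of it. Denote the corresponding quantities by $\sigma_\omega$, $K_\omega$, $s_\omega$ and $\Psi_\omega$. The restriction replaces $h_g$ by $h_g+\xi_g$, where $\xi_g:=(u_g)_\omega-h_g$ has mean zero. By the minimality of $n$,
$$Y:=K_\omega s_\omega-\Psi_\omega\geq0 .$$

\medskip\noindent\emph{Step 1: $\Psi$ decreases on average.}
The vector of letter counts of the restricted multislice has mean $(1-\frac2n)\kappa$. By Lemma~\ref{lem:sigma} and Jensen's inequality, $\E\sigma_\omega^2\leq(1-\frac2n)\sigma^2$, so $\E\sigma_\omega\leq(1-\frac1n)\sigma$. Since $K_\omega$ depends only on $(a,b)$, equation \eqref{eq:mean} gives
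$$\E[K_\omega s_\omega]=s\,\E K_\omega\leq\frac\Psi K\Big(K-\frac{\lambda\sigma}n\Big).$$
Therefore
\begin{equation}
\label{eq:drop}
\Psi-\E\Psi_\omega\geq\E Y+\frac{\lambda\sigma\Psi}{nK}.
\end{equation}

\medskip\noindent\emph{Step 2: $s_\omega$ is rarely much larger than $\Psi/K$.}
For each $g$, either $h_g=h$ or $h_g\leq1-h$. As $0\leq u_g\leq1$, it follows from \eqref{eq:psi} that $\Var u_g\leq h_g(1-h_g)\leq1-h\leq4\Psi$. So $\E\xi_g^2=O(\Psi/n)$ by Lemma~\ref{lem:restrict}. By \eqref{eq:sum},
\begin{equation}
\label{eq:diff}
\Psi-\Psi_\omega=\sum_{g=1}^3\big(\psi(h_g)-\psi(h_g+\xi_g)\big).
\end{equation}
Since $\psi''$ is bounded and $\E\xi_g=0$, this has mean $O(\Psi/n)$. Hence $\E Y=O(\Psi/n)$ by \eqref{eq:drop}.

Put $t:=(1+\eps)\Psi/K$. Lemma~\ref{lem:sigma} gives $\sigma_\omega^2\geq\sigma^2-\frac12$, so $K_\omega\geq K/(1+\eps)$ if $\sigma_0$ is large. Thus, by \eqref{eq:diff},
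$$s_\omega=\frac{\Psi_\omega+Y}{K_\omega}\leq t+\frac{2L}K\sum_g|\xi_g|+\frac{2Y}K .$$
Since $s_\omega\leq1$, the last term can be replaced by $\min\{1,2Y/K\}$, whose square is at most $2Y/K$. Therefore
\begin{equation}
\label{eq:excess}
\E(s_\omega-t)_+^2=O\Big(\frac{\Psi}{nK^2}+\frac{\E Y}{K}\Big)=O\Big(\frac\Psi{nK}\Big).
\end{equation}

\medskip\noindent\emph{Step 3: the increments $\xi_g$ are small.}
Swapping positions $i$ and $j$ is a bijection from $V_\omega$ to $V_{\bar\omega}$ that sends each word to itself or to a neighbour. By \eqref{eq:edge},
$$|(u_g)_\omega-(u_g)_{\bar\omega}|\leq\tfrac12(s_\omega+s_{\bar\omega}).$$
Apply Lemma~\ref{lem:restrict} to $u_g$ and $t$. By \eqref{eq:excess}, and since $K=O(n)$, we have $\theta^2=O\big(\frac{\Psi}{nK}+\frac{\Psi}{n^2}\big)=O\big(\frac{\Psi}{nK}\big)$. Hence
\begin{equation}
\label{eq:small}
\E\xi_g^2\leq\frac{2(1+\eps)t^2\sigma^2}{n}+O\Big(\frac\Psi{nK}\Big)\qquad\text{and}\qquad\E(|\xi_g|-2t)_+^2=O\Big(\frac\Psi{nK}\Big).
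\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
Choose $\eta>0$, depending only on $\eps$, so that $\psi''$ varies by at most $\eps$ on any interval of length $\eta$. Since $t\leq1/\sigma_0$, we may assume that $4t\leq\eta$. Then $z^2\leq4(|z|-2t)_+^2$ whenever $|z|>\eta$. So Taylor's theorem gives, for $y,y+z\in[0,1]$,
$$\psi(y)-\psi(y+z)\leq-\psi'(y)z+\tfrac12\big(\eps-\psi''(y)\big)z^2+O\big((|z|-2t)_+^2\big).$$
Substitute this into \eqref{eq:diff}, take expectations, and use \eqref{eq:sum} and \eqref{eq:small}. This gives
$$\Psi-\E\Psi_\omega\leq\big(3\eps-\psi''(h)\big)\frac{(1+\eps)^3\Psi^2\sigma^2}{nK^2}+O\Big(\frac\Psi{nK}\Big).$$
By Lemma~\ref{lem:psi}, $(3\eps-\psi''(h))\Psi\leq1+2\eps\leq(1+\eps)^2$. Also $\sigma\leq K$. Thus
$$\Psi-\E\Psi_\omega\leq\big((1+\eps)^5\sigma+O(1)\big)\frac\Psi{nK}.$$
Comparing with \eqref{eq:drop} yields $(1+\eps)^6\sigma\leq(1+\eps)^5\sigma+O(1)$. This is false if $\sigma_0$ is large enough.
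\end{proof}

Apply Lemma~\ref{lem:main} to the split from Lemma~\ref{lem:three}. There $\psi(h)\geq\psi(\frac12)-Ls$, so
$$\frac{\tw(G)+1}{N}\geq s\geq\frac{1/\sqrt{2\pi}-\eps}{\lambda\sigma+C+L}.$$
If $\sigma>0$ then $N\geq n\geq12\sigma^2$, so the term $+1$ is negligible. Since $\eps$ is arbitrary, the lower bound in Theorem~\ref{thm:multi} follows.

Now let $\mu(A)=\alpha$, and take the split with $S=\partial A$, $Q_1=A$ and $Q_3=\emptyset$. Then $h_1=\alpha+\frac s2=1-h_2$, so $h$ is within $\frac s2$ of $\max\{\alpha,1-\alpha\}$. Hence $\psi(h)\geq I(\alpha)-\eps-Ls$, and Lemma~\ref{lem:main} gives
$$\mu(\partial A)\geq\frac{I(\alpha)-\eps}{\lambda\sigma+C+L}.$$
This proves the lower bound in Theorem~\ref{thm:iso}.

\section{Path Decompositions of a Multislice}
\label{sec:upper}

For the upper bounds we order the words by a statistic that generalises the number of excedances.

\begin{definition}
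Given sets $P_1\subseteq\dots\subseteq P_r\subseteq[n]$, the \emph{staircase statistic} of a word $x$ is the number of positions $i$ with $i\in P_{x_i}$.
\end{definition}

We use two published results. The first is due to Haglund, Ono and Wagner, and concerns the hit polynomial of a Ferrers board. The second combines the Berry--Esseen theorem and the local limit theorem.

\begin{theorem}[\cite{HOW}]
\label{thm:real}
For $B_1\subseteq\dots\subseteq B_n\subseteq[n]$, the polynomial $\sum_{\pi}y^{|\{i\,:\,i\in B_{\pi(i)}\}|}$, summed over all permutations $\pi$ of $[n]$, has only real zeros.
\end{theorem}

\begin{theorem}[see \cite{Pitman}]
\label{thm:llt}
Let $W$ be a sum of independent $\{0,1\}$-valued variables, with variance $\tau^2>0$. For an integer $m$, let $z:=(m-\E W)/\tau$. Then, with absolute implied constants,
$$\Prob(W<m)=\Phi(z)+O(1/\tau)\qquad\text{and}\qquad\tau\,\Prob(W=m)=\varphi(z)+O(1/\tau).$$
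\end{theorem}

\begin{lemma}
\label{lem:stair}
Let $n\geq2$. A staircase statistic $f$ of a uniform word is distributed as a sum of independent $\{0,1\}$-valued variables. With $d_{ab}:=\big||P_a|-|P_b|\big|$,
\begin{equation}
\label{eq:stair}
\Var f=\frac{1}{2n^2(n-1)}\sum_{a,b}\kappa_a\kappa_b\,d_{ab}(n-d_{ab}).
\end{equation}
\end{lemma}
\begin{proof}
Distinguish the copies of each letter, and apply Theorem~\ref{thm:real} with each $P_a$ repeated $\kappa_a$ times. The probability generating function of $f$ is then a product of linear factors with non-negative coefficients, which proves the first claim.

Let $w$ be the centred version of the matrix $\one[i\in P_a]$, and let $a,b$ be independent with distribution $p$. For fixed $a,b$, the mean square of $w(i,a)-w(i,b)$ over $i$ is $\frac{d_{ab}}n(1-\frac{d_{ab}}n)$. The mean of this over $a,b$ is $2\|w\|^2$. Now apply \eqref{eq:var}.
\end{proof}

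Take the midpoints $z_a$ of Lemma~\ref{lem:mid} for the order $1,\dots,r$. From now on, let $f$ be the staircase statistic with
$$P_a:=\{i\in[n]:i\leq nz_a\}.$$
For permutations, $f$ counts excedances. For $J(n,k)$, it is a constant plus the size of the intersection with a fixed set of about $n/2$ points.

\begin{lemma}
\label{lem:f}
We have $\Var f=(1+o(1))\sigma^2$ and $\sum_{a,b}p_ap_bd_{ab}=4\sigma^2+O(1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mid}, $\E|z_a-z_b|=4\nu$ and $\E(z_a-z_b)^2=2\nu$. Now $d_{ab}/n$ differs from $|z_a-z_b|$ by at most $1/n$, and the two are equal if $a=b$. This gives the second claim. As $\Prob(a\neq b)\leq12\nu$, it also gives
$$\E\Big[\frac{d_{ab}}n\Big(1-\frac{d_{ab}}n\Big)\Big]=2\nu+O(\nu/n).$$
The first claim follows from \eqref{eq:stair}.
\end{proof}

Give each position $i$ a weight $c_i\in[0,1]$, and let $F(x):=\sum_ic_i\one[i\in P_{x_i}]$. Swapping letters $a<b$ in positions $i$ and $j$ changes $F$ by
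$$\pm\big(c_i\one[i\in P_b-P_a]-c_j\one[j\in P_b-P_a]\big).$$
Therefore
\begin{equation}
\label{eq:lip}
|F(x)-F(y)|\leq1\qquad\text{for every edge $xy$.}
\end{equation}

In particular this holds for $F=f$, so the set $A:=\{x:f(x)<m\}$ has $\partial A\subseteq\{x:f(x)=m\}$. Given $\alpha$, choose the integer $m$ so that $\Phi\big((m-\E f)/\sqrt{\Var f}\big)=\alpha+o(1)$. By Theorem~\ref{thm:llt} and Lemmas~\ref{lem:stair} and~\ref{lem:f}, $\mu(A)=\alpha+o(1)$ and $\mu(\partial A)\leq(I(\alpha)+o(1))/\sigma$. This completes the proof of Theorem~\ref{thm:iso}.

Using two consecutive levels of $f$ as a bag would lose a factor of two. We avoid this by choosing weights that break ties.

\begin{lemma}
\label{lem:bw}
$\bw(G)\leq(1+o(1))N/(\sigma\sqrt{2\pi})$.
\end{lemma}
\begin{proof}
Let $\ell:=\lceil\sigma^{3/2}\rceil$, and let $R$ be the set of multiples of $\ell$ in $[n]$. Write $f=f_0+f_1$, where $f_1$ counts the contributions of the positions in $R$. Put $F:=f_0+f_1/\sqrt2$, and order the vertices by $F$, breaking any remaining ties arbitrarily. By \eqref{eq:lip}, it suffices to show that for every real $y$,
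\begin{equation}
\label{eq:window}
\Prob(y\leq F\leq y+1)\leq\frac{1+o(1)}{\sigma\sqrt{2\pi}} .
\end{equation}

First, $f_1$ is the staircase statistic of the sets $P_a\cap R$. For these sets, the number playing the role of $d_{ab}$ lies between $d_{ab}/\ell-1$ and $n/\ell\leq n/2$. By \eqref{eq:stair} and Lemma~\ref{lem:f}, $\Var f_1\geq\sigma^2/\ell-O(1)$, which tends to infinity. So by Theorem~\ref{thm:llt}, each value of $f_1$ has probability $o(1)$.

Let $x_R$ be the subword in the positions $R$, and call it \emph{typical} if it has at most $\sigma^{7/4}$ rare entries. The expected number of rare entries is $k|R|/n\leq12\sigma^{1/2}$. By Markov's inequality, $x_R$ is typical with probability $1-O(\sigma^{-5/4})$.

Condition on a typical $x_R$. Then $f_0$ is a staircase statistic on a smaller multislice, and we claim that its variance is at least $(1-o(1))\sigma^2$. For $f$, the sum in \eqref{eq:stair} equals $(2+o(1))n^3\sigma^2$. View it as a sum over the ordered pairs of positions that carry different letters in a fixed word extending $x_R$. There are at most $2nk$ such pairs. Deleting $R$ removes at most $2(|R|k+n\sigma^{7/4})$ of them, each contributing at most $n^2$. It reduces the contribution $d_{ab}(n-d_{ab})$ of each other pair by at most $n|R|$. So the sum decreases by
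$$O\big(n^2|R|k+n^3\sigma^{7/4}\big)=o(n^3\sigma^2).$$
The denominator in \eqref{eq:stair} only becomes smaller, which proves the claim. By Theorem~\ref{thm:llt}, each value of $f_0$ has conditional probability at most $(1+o(1))/(\sigma\sqrt{2\pi})$.

The subword $x_R$ determines $f_1$. So, given $x_R$, the event in \eqref{eq:window} allows just one value of $f_0$, unless $y-f_1/\sqrt2$ is an integer, in which case it allows two. Since $\sqrt2$ is irrational, the latter happens for at most one value of $f_1$, and so with probability $o(1)$. Averaging over $x_R$, and adding $O(\sigma^{-5/4})$ for the subwords that are not typical, gives \eqref{eq:window}.
\end{proof}

Since $\tw(G)\leq\pw(G)\leq\bw(G)$, Lemma~\ref{lem:bw} matches the lower bound from Section~\ref{sec:lower}. This proves Theorem~\ref{thm:multi}, and with it Theorems~\ref{thm:johnson} and~\ref{thm:perm}.

\begin{thebibliography}{99}

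\bibitem{BS} L.~Babai and M.~Szegedy, Local expansion of symmetrical graphs, \emph{Combin. Probab. Comput.} 1 (1992), 1--11.

\bibitem{BM} F.~Barthe and B.~Maurey, Some remarks on isoperimetry of Gaussian type, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 419--434.

\bibitem{Bobkov} S.~G. Bobkov, An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space, \emph{Ann. Probab.} 25 (1997), 206--214.

\bibitem{BHT} S.~G. Bobkov, C.~Houdr\'e and P.~Tetali, The subgaussian constant and concentration inequalities, \emph{Israel J. Math.} 156 (2006), 255--283.

\bibitem{Bod} H.~L. Bodlaender, A partial $k$-arboretum of graphs with bounded treewidth, \emph{Theoret. Comput. Sci.} 209 (1998), 1--45.

\bibitem{BL} B.~Bollob\'as and I.~Leader, Isoperimetric problems for $r$-sets, \emph{Combin. Probab. Comput.} 13 (2004), 277--279.

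\bibitem{CEK} D.~Christofides, D.~Ellis and P.~Keevash, An approximate vertex-isoperimetric inequality for $r$-sets, \emph{Electron. J. Combin.} 20(4) (2013), P15.

\bibitem{FGHT} R.~Fabila-Monroy, S.~G. G\'omez-Galicia, C.~Hern\'andez-Cruz and A.~L. Trujillo-Negrete, On the treewidth of token and Johnson graphs, arXiv preprint, 2024.

\bibitem{Glasser} G.~J. Glasser, Variance formulas for the mean difference and coefficient of concentration, \emph{J. Amer. Statist. Assoc.} 57 (1962), 648--654.

\bibitem{HOW} J.~Haglund, K.~Ono and D.~G. Wagner, Theorems and conjectures involving rook polynomials with only real zeros, in \emph{Topics in Number Theory}, Kluwer, 1999, 207--221.

\bibitem{Harper66} L.~H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.

\bibitem{Harper99} L.~H. Harper, On an isoperimetric problem for Hamming graphs, \emph{Discrete Appl. Math.} 95 (1999), 285--309.

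\bibitem{HW} D.~J. Harvey and D.~R. Wood, Treewidth of the line graph of complete and complete multipartite graphs, arXiv preprint, 2012. See also \emph{J. Graph Theory} 79 (2015), 48--54.

\bibitem{Hoeffding} W.~Hoeffding, A combinatorial central limit theorem, \emph{Ann. Math. Statist.} 22 (1951), 558--566.

\bibitem{Maurey} B.~Maurey, Construction de suites sym\'etriques, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 288 (1979), A679--A681.

\bibitem{Pitman} J.~Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, \emph{J. Combin. Theory Ser. A} 77 (1997), 279--303.

\bibitem{ST} P.~D. Seymour and R.~Thomas, Graph searching and a min-max theorem for tree-width, \emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\bibitem{WCLL} Y.~Wang, M.~Cao, Z.~Lv and M.~Lu, Treewidth of generalized Hamming graph, bipartite Kneser graph and generalized Petersen graph, \emph{Electron. J. Combin.} 33(1) (2026), P1.7.

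\end{thebibliography}

\end{document}
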